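\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cv}{{\mathfrak{c}_v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\wstar}{\overset{\star}{\rightharpoonup}}

\title{An elementary derivation, for all times, of a two-phase averaged system for heat-conducting ideal gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gonin-{}-Joubert recently derived a Baer--Nunziato system, for large data and arbitrary times, from the one-dimensional Navier--Stokes equations for two heat-conducting ideal gases. We give a short, self-contained proof of this result, including the existence and uniqueness of the underlying solutions. After the classical estimates, all the uniform bounds follow from one differential inequality. We prove it on a system of ordinary differential equations, so no local existence theory is required. The homogenization uses neither Young measures nor a kinetic equation, because the equations are linear in the quantities that oscillate.
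\end{abstract}

\section{Introduction}

We consider two immiscible, viscous and heat-conducting ideal gases, labelled $+$ and $-$, which share the torus $\T=\R/\mathbb{Z}$. The color function $c$ equals $1$ in the first gas and $0$ in the second. Together with the density $\rho$, the velocity $u$ and the temperature $\theta$, it obeys
\begin{equation}\label{eq:meso}
\left\{\begin{aligned}
\partial_t c+u\partial_x c&=0,\\
\partial_t\rho+\partial_x(\rho u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\\
\partial_t(\rho E)+\partial_x(\rho E u)&=\partial_x(\sigma u+q).
\end{aligned}\right.
\end{equation}
The total energy $E$, the Cauchy stress $\sigma$ and the heat flux $-q$ are given by
\[
E=\frac{u^2}{2}+\cv(c)\theta,\qquad \sigma=\mu(c)\partial_xu-R(c)\rho\theta,\qquad q=\kappa(c)\partial_x\theta .
\]
Here $f(c)=cf_++(1-c)f_-$ for $f\in\{\mu,\kappa,\cv,R\}$. The viscosities $\mu_\pm$, conductivities $\kappa_\pm$, specific heats $\cv_\pm$ and gas constants $R_\pm=(\gamma_\pm-1)\cv_\pm$ are fixed positive numbers.

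System \eqref{eq:meso} is the \emph{mesoscopic} description of the mixture. When the layers of gas become thin, $c$ and $\rho$ oscillate and converge only weakly. To reach a \emph{macroscopic} description, one needs bounds that use no derivative of $c$ or $\rho$, and one must then identify the limits of the products in \eqref{eq:meso}.

For a single gas, the global theory goes back to Kazhikhov and Shelukhin \cite{KS77} (see also \cite[Chapter 2]{AKM90}). Hoff \cite{Hof92} treated discontinuous densities, and Li \cite{Li18} allowed vacuum by means of energy estimates on the stress. Amosov and Zlotnik developed a Lagrangian theory of weak solutions for rough data and coefficients. It covers existence \cite{AZ92}, a semi-discrete construction and regularity \cite{AZ97,AZ99}, uniqueness \cite{ZA98} and two-scale homogenization \cite{AZ98}; see \cite{Zlo26} for error estimates.

In Eulerian variables, Bresch and Hillairet \cite{BH15,BH19} derived barotropic models of Baer--Nunziato type by showing, through a kinetic equation, that a Young measure remains a finite sum of Dirac masses. This method was combined with a color function in \cite{BBL20}, and extended to ideal gases without conduction in \cite{BBGL26}. For barotropic fluids in three dimensions, Burtea and Zatorska \cite{BZ26} use the segregation of the phases and an effective flux argument in each phase instead. With heat conduction, Hillairet \cite{Hil19} studied short times, and the global result is due to Gonin-{}-Joubert \cite{GJ26}. The limit system, for volume fractions $\alpha_\pm$ with $\alpha_++\alpha_-=1$ and phase densities $\rho_\pm$, is
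\begin{equation}\label{eq:macro}
\left\{\begin{aligned}
\partial_t\alpha_++u\partial_x\alpha_+&=\frac{\alpha_+\alpha_-}{\alpha_-\mu_++\alpha_+\mu_-}\bigl(p_+-p_--(\mu_+-\mu_-)\partial_xu\bigr),\\
\partial_t(\alpha_\pm\rho_\pm)+\partial_x(\alpha_\pm\rho_\pm u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\\
\partial_t(\rho\cv_{\eff}\theta)+\partial_x(\rho\cv_{\eff}\theta u)&=\sigma\partial_xu+\partial_x(\kappa_{\eff}\partial_x\theta),
\end{aligned}\right.
\end{equation}
where $p_\pm=R_\pm\rho_\pm\theta$, $\rho=\sum_\pm\alpha_\pm\rho_\pm$, $\sigma=\mu_{\eff}\partial_xu-p_{\eff}$ and
\[
\frac1{\mu_{\eff}}=\sum_\pm\frac{\alpha_\pm}{\mu_\pm},\quad
\frac1{\kappa_{\eff}}=\sum_\pm\frac{\alpha_\pm}{\kappa_\pm},\quad
\frac{p_{\eff}}{\mu_{\eff}}=\sum_\pm\frac{\alpha_\pm p_\pm}{\mu_\pm},\quad
\rho\cv_{\eff}=\sum_\pm\alpha_\pm\rho_\pm\cv_\pm .
\]

Our aim is a simpler proof of the two theorems of \cite{GJ26}. We keep from that paper the class of solutions and the idea of estimating $\sigma$ in $L^3$ together with $\partial_x\theta$ in $L^2$. Three things change.
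\begin{itemize}
\item The higher-order bounds of \cite{GJ26} couple four functionals through a diagram of seven inequalities. We first note that the classical estimates already bound $\sigma$ in $L^2$ of space-time. This supplies an integrable Gr\"onwall factor, and a single application of H\"older's inequality then controls the critical terms.
\item Existence in \cite{GJ26} rests on a local theorem for hyperbolic-parabolic systems, a modified entropy and an $H^2$ estimate. We prove the bounds directly on a finite-difference system, as in the method of \cite{Hof92,AZ97}, and none of these is needed.
\item The limit is identified in \cite{GJ26} by constructing a candidate Young measure and invoking uniqueness for a kinetic equation. But the pressure of an ideal gas is linear in the density. Hence \eqref{eq:meso} can be written as a closed system that is linear in $c$, $1-c$, $c\rho$ and $(1-c)\rho$. This system passes to weak limits, and it is \eqref{eq:macro}.
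\end{itemize}
Beyond basic analysis, we use only the Cauchy--Lipschitz, Rellich and Aubin--Lions theorems.

\section{Main results}

We write $Q=(0,T)\times\T$ and $\|\cdot\|_p$ for the norm of $L^p(\T)$. Weak solutions are understood in the usual sense, recalled in Appendix \ref{app:not}.

\begin{definition}\label{def:hoff}
A global weak solution $(c,\rho,u,\theta)$ of \eqref{eq:meso} is a solution \emph{``\`a la Hoff''} if $0\le c\le1$ and, for every $T>0$, there is $C_1>0$ such that $1/C_1\le\rho,\theta\le C_1$ almost everywhere in $Q$ and
\begin{equation}\label{eq:hoff}
\begin{split}
&\sup_{0\le t\le T}\bigl(\|\sigma\|_3^3+\|\partial_xu\|_3^3+\|\partial_x\theta\|_2^2+\|u\|_\infty^2\bigr)\\
&\quad+\int_0^T\bigl(\|\partial_x\sigma\|_2^2+\|\partial_xq\|_2^2+\|\partial_tu\|_2^2+\|\partial_t\theta\|_2^2+\|\sigma\|_\infty^3+\|\partial_xu\|_\infty^3\bigr)\le C_1 .
\end{split}
\end{equation}
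\end{definition}

The first theorem provides such solutions, with bounds that do not see the oscillations of the data.

\begin{theorem}\label{thm:bounds}
Let $(c_0,\rho_0,u_0,\theta_0)$ satisfy, for some positive constants $\underline{\rho_0},\overline{\rho_0},\underline{\theta_0},\overline{\theta_0},C_0$,
\begin{equation}\label{eq:data}
\begin{gathered}
0\le c_0\le1,\qquad \underline{\rho_0}\le\rho_0\le\overline{\rho_0},\qquad \underline{\theta_0}\le\theta_0\le\overline{\theta_0}\qquad\text{a.e.},\\
\int_\T\bigl(\rho_0u_0^2+|\partial_xu_0|^3+|\partial_x\theta_0|^2\bigr)\le C_0 .
\end{gathered}
\end{equation}
Then \eqref{eq:meso} has exactly one solution ``\`a la Hoff'' with these initial data. The constant $C_1$ can be taken to depend only on $T$, on $\mu_\pm,\kappa_\pm,\cv_\pm,R_\pm$ and on the constants in \eqref{eq:data}.
\end{theorem}

The second theorem is the passage to the macroscopic scale.

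\begin{theorem}\label{thm:main}
Let $T>0$. For $\eps>0$, let $(c_0^\eps,\rho_0^\eps,u_0^\eps,\theta_0^\eps)$ satisfy \eqref{eq:data} with constants independent of $\eps$, where
\[
c_0^\eps\in\{0,1\},\qquad \rho_0^\eps=c_0^\eps\rho_{0,+}^\eps+(1-c_0^\eps)\rho_{0,-}^\eps,\qquad \underline{\rho_0}\le\rho_{0,\pm}^\eps\le\overline{\rho_0}.
\]
Assume that, as $\eps\to0$,
\[
c_0^\eps\wstar\alpha_0\ \text{ in }L^\infty(\T),\qquad
\rho_{0,\pm}^\eps\to\rho_{0,\pm}\ \text{ in }L^2(\T),\qquad
(u_0^\eps,\theta_0^\eps)\rightharpoonup(u_0,\theta_0)\ \text{ in }H^1(\T).
\]
Let $(c^\eps,\rho^\eps,u^\eps,\theta^\eps)$ be the solutions given by Theorem \ref{thm:bounds}. Then there are nonnegative $\alpha_\pm,\rho_\pm\in L^\infty(Q)$ with $\alpha_++\alpha_-=1$, and $u,\theta\in H^1(Q)\cap L^\infty(Q)$, such that along a subsequence
\[
(c^\eps,\rho^\eps)\wstar(\alpha_+,\alpha_+\rho_++\alpha_-\rho_-)\ \text{ in }L^\infty(Q),\qquad
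(u^\eps,\theta^\eps)\to(u,\theta)\ \text{ in }L^2(Q).
\]
The limit $(\alpha_\pm,\rho_\pm,u,\theta)$ is a weak solution of \eqref{eq:macro} with initial data $(\alpha_{0,\pm},\rho_{0,\pm},u_0,\theta_0)$, where $\alpha_{0,+}=\alpha_0$ and $\alpha_{0,-}=1-\alpha_0$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{GJ26}. On two points we follow the proof given there rather than the printed statement. To see that this is necessary, take $\alpha_0=1/2$, $u_0^\eps=0$, $\theta_0^\eps=1$ and constants $\rho_{0,\pm}^\eps=\rho_{0,\pm}$ with $R_+\rho_{0,+}\ne R_-\rho_{0,-}$.

(i) The condition $c_0^\eps\in\{0,1\}$ is part of the model of \cite{GJ26} and is used in its Section 4.2, but it is not repeated in the theorem. It cannot be dropped: $c_0^\eps\equiv1/2$ gives a stationary solution of \eqref{eq:meso}, whereas \eqref{eq:macro} forces $\partial_t\alpha_+\neq0$.

(ii) The first equation of \eqref{eq:macro} is equivalent to the one derived in \cite[Section 4.3]{GJ26}, and has the same form as in \cite{BBGL26}. The introduction of \cite{GJ26} displays its right-hand side as $\alpha_+\alpha_-(p_+-p_-)/\mu_{\eff}$. This is the same when $\mu_+=\mu_-$, and is a misprint otherwise. Indeed, if $c_0^\eps\in\{0,1\}$ is $\eps$-periodic with $1/\eps\in\mathbb{N}$, then so is the solution by uniqueness, and the limit does not depend on $x$. The two formulas then give the same $\partial_t\alpha_+(0)$ only if the arithmetic and harmonic means of $\mu_\pm$ coincide.
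\end{remark}

Section \ref{sec:est} establishes the bounds of Theorem \ref{thm:bounds}, and Appendix \ref{app:exist} completes its proof. The latter includes a proof of uniqueness, which is not written out in \cite{GJ26}. Theorem \ref{thm:main} is proved in Section \ref{sec:homog}.

\section{A priori estimates}\label{sec:est}

Fix $T>0$ and data satisfying \eqref{eq:data}. The letter $C$ denotes positive constants with the dependence allowed in Theorem \ref{thm:bounds}, and $\int$ without bounds is the integral over $\T$.

Let $X(t,y)$ be the position of the particle that starts from $y$, and let $J=\partial_yX$. In the variables $(t,y)$ we have $c=c_0$ and $\rho=\rho_0/J$, and \eqref{eq:meso} becomes (see Proposition \ref{prop:equiv})
\begin{equation}\label{eq:lag}
\begin{gathered}
\partial_tJ=\partial_yu,\qquad \rho_0\partial_tu=\partial_y\sigma,\qquad a\,\partial_t\theta=\sigma\partial_yu+\partial_yq,\\
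J\sigma=\mu\partial_yu-b\theta,\qquad Jq=\kappa\partial_y\theta,\qquad (J,u,\theta)|_{t=0}=(1,u_0,\theta_0).
\end{gathered}
\end{equation}
The coefficients $\rho_0$, $a=\rho_0\cv(c_0)$, $b=\rho_0R(c_0)$, $\mu=\mu(c_0)$ and $\kappa=\kappa(c_0)$ are independent of time and lie in $[1/C,C]$. We use nothing else about them.

We work on a finite-difference version of \eqref{eq:lag}. For $1/h\in\mathbb{N}$, let $V_h$ be the space of functions on $\T$ that are constant on each cell $[ih,(i+1)h)$, and put $\partial_{\pm h}f=\pm(f(\cdot\pm h)-f)/h$. The functions $\partial_hf$ and $\partial_{-h}f$ are translates of each other, so they have the same norms. For $f,g\in V_h$ and any weight $\omega\ge0$ with $\int\omega=1$,
\begin{equation}\label{eq:tools}
\int f\,\partial_hg=-\int g\,\partial_{-h}f,\qquad\qquad \|f\|_\infty\le\Bigl|\int\omega f\Bigr|+\|\partial_hf\|_1 .
\end{equation}
The inequality holds because $\max f-\min f\le\|\partial_hf\|_1$.

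Replace the five coefficients and $u_0,\theta_0$ by their cell averages, keeping the same names in this section. Averaging preserves pointwise bounds, commutes with $\partial_h$ and does not increase $L^p$ norms. Hence $\|u_0\|_2+\|\partial_hu_0\|_3+\|\partial_h\theta_0\|_2\le C$. The system
\begin{equation}\label{eq:disc}
\begin{gathered}
\partial_tJ=\partial_hu,\qquad \rho_0\partial_tu=\partial_{-h}\sigma,\qquad a\,\partial_t\theta=\sigma\partial_hu+\partial_{-h}q,\\
J\sigma=\mu\partial_hu-b\theta,\qquad Jq=\kappa\partial_h\theta,\qquad (J,u,\theta)|_{t=0}=(1,u_0,\theta_0)
\end{gathered}
\end{equation}
is a smooth ordinary differential equation for $(J,u,\theta)$ in the open set $\{J>0,\ \theta>0\}\subset V_h^3$. Let $[0,T_h)$ be the interval of existence of its maximal solution. No constant below depends on $h$.

\subsection{The classical estimates}

In this subsection $t<\min(T,T_h)$. The arguments are those of Kazhikhov and Shelukhin \cite{KS77,AKM90}, which are known to tolerate rough coefficients and discretization \cite{AZ92,AZ97}.

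\begin{prop}\label{prop:J}
We have $\|u\|_2+\|\theta\|_1\le C$ and
\begin{equation}\label{eq:J}
\frac1C\le J\le C\Bigl(1+\int_0^t\|\theta\|_\infty\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Summation by parts shows that $\int J=1$ and that $\int(\rho_0u^2/2+a\theta)$ is constant. This gives the first bound. Let $S=\int_0^t\sigma$. Then $\partial_{-h}S=\rho_0(u-u_0)$ is bounded in $L^2(\T)$, and
\[
\frac{d}{dt}\int J(S-\mu)=\int(S\,\partial_hu-b\theta)=-\int\bigl(\rho_0u(u-u_0)+b\theta\bigr)
\]
is bounded. Since $0\le\int J\mu\le C$, we get $|\int JS|\le C$, and \eqref{eq:tools} with $\omega=J$ gives $|S|\le C$. Finally, the linear equation $\mu\partial_tJ=\sigma J+b\theta$ yields
\[
J=e^{S/\mu}\Bigl(1+\frac b\mu\int_0^te^{-S/\mu}\,\theta\Bigr),
\]
which implies \eqref{eq:J}.
\end{proof}

\begin{prop}\label{prop:entropy}
We have $\int_0^t\|\theta\|_\infty\le C$, and therefore $1/C\le J\le C$.
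\end{prop}

\begin{proof}
Write $\theta^\sharp=\theta(\cdot+h)$ and $F=\int(\partial_h\theta)^2/(J\theta\theta^\sharp)$. The entropy satisfies
\[
\frac{d}{dt}\int(a\ln\theta+b\ln J)=\int\frac{\mu(\partial_hu)^2}{J\theta}-\int q\,\partial_h\frac1\theta\ge\frac FC .
\]
It is at least $-C$ initially, and at most $\int(a\theta+bJ)\le C$ at all times. Hence $\int_0^tF\le C$. By \eqref{eq:tools}, the Cauchy--Schwarz inequality and $\|\theta^\sharp\|_1\le C$,
\[
\|\theta\|_\infty\le C+\Bigl(F\int J\theta\theta^\sharp\Bigr)^{1/2}\le C+C\bigl(F\|J\|_\infty\|\theta\|_\infty\bigr)^{1/2}.
\]
Young's inequality and \eqref{eq:J} give $\|\theta\|_\infty\le C(1+F)\bigl(1+\int_0^t\|\theta\|_\infty\bigr)$, and Gr\"onwall's lemma concludes.
\end{proof}

\begin{prop}\label{prop:w}
We have $\theta\ge1/C$, and the function $w=1+|\sigma|+\theta$ satisfies
\begin{equation}\label{eq:w}
|\partial_hu|\le Cw,\qquad \int_0^t\|w\|_2^2\le C .
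\end{equation}
\end{prop}

\begin{proof}
From $\partial_hu=(J\sigma+b\theta)/\mu$ we get $|\partial_hu|\le Cw$ and, by Young's inequality,
\begin{equation}\label{eq:heat}
a\,\partial_t\theta-\partial_{-h}q=\sigma\partial_hu\ge\frac{\sigma^2}{C}-C\theta^2 .
\end{equation}
Now $\int_0^t\|\theta\|_2^2\le\int_0^t\|\theta\|_1\|\theta\|_\infty\le C$. Integrating \eqref{eq:heat} in space and time therefore gives $\int_0^t\|\sigma\|_2^2\le C$, and \eqref{eq:w} follows.

The function $\vartheta(t)=\min\theta(t,\cdot)$ is locally Lipschitz. For almost every $t$, its derivative is the value of $\partial_t\theta$ on a cell where the minimum is attained. On that cell $q\ge0\ge q(\cdot-h)$, so $\partial_{-h}q\ge0$. Thus \eqref{eq:heat} gives $\vartheta'\ge-C\vartheta^2$, that is, $(1/\vartheta)'\le C$.
\end{proof}

For fixed $h$, these bounds keep $(J,u,\theta)$ in a compact subset of $\{J>0,\ \theta>0\}$. Consequently $T_h>T$.

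\subsection{Closure of the estimates}

Set
\[
\beta(s)=\frac{s^2}2+\frac{|s|^3}3,\qquad G=1+|\sigma|^{3/2}+|q|,
\]
and define an energy and a dissipation by
\[
Y=1+\int J\Bigl(\frac{\beta(\sigma)}{\mu}+\frac{q^2}{2\kappa}\Bigr),\qquad
D=\|\partial_h\sigma\|_2^2+\bigl\|\partial_h|\sigma|^{3/2}\bigr\|_2^2+\|\partial_hq\|_2^2 .
\]
By \eqref{eq:tools}, the bounds on $J$ and $\partial_h\theta=Jq/\kappa$,
\begin{equation}\label{eq:G}
\|G\|_2^2+\|\theta\|_\infty^2\le CY,\qquad \|G\|_\infty^2\le C(Y+D).
\end{equation}
The critical terms in $Y'$ are $\sigma^4$, $|\sigma|^3\partial_hu$ and $q^2\partial_hu$. All three are bounded by $CwG^2$, so they can be treated at once.

\begin{prop}\label{prop:key}
We have $Y'+D/C\le C\|w\|_2^2\,Y$ on $[0,T]$. Consequently
\begin{equation}\label{eq:key}
\sup_{0\le t\le T}Y+\int_0^TD\le C .
\end{equation}
\end{prop}

\begin{proof}
Differentiate the constitutive laws in time:
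\[
\partial_t(J\sigma)=\mu\,\partial_h\partial_tu-b\,\partial_t\theta,\qquad \partial_t(Jq)=\kappa\,\partial_h\partial_t\theta .
\]
Multiply the first by $\beta'(\sigma)/\mu$ and the second by $q/\kappa$. Then sum by parts and replace $\partial_tJ$, $\partial_tu$ and $\partial_t\theta$ using \eqref{eq:disc}. This gives
\begin{equation}\label{eq:identity}
\begin{split}
Y'&+\int\frac{\partial_{-h}\sigma\;\partial_{-h}\beta'(\sigma)}{\rho_0}
+\int\frac1a\bigl(\partial_{-h}q+\sigma\partial_hu\bigr)\Bigl(\partial_{-h}q+\frac b\mu\beta'(\sigma)\Bigr)\\
&=\int\Bigl(\frac{\beta(\sigma)-\sigma\beta'(\sigma)}{\mu}-\frac{q^2}{2\kappa}\Bigr)\partial_hu\ \le\ C\int wG^2 .
\end{split}
\end{equation}
In the first integral on the left we use that, for $r<s$, by the Cauchy--Schwarz inequality,
\[
(s-r)\bigl(\beta'(s)-\beta'(r)\bigr)=(s-r)^2+2(s-r)\int_r^s|z|\,dz\ge(s-r)^2+\frac89\bigl(|s|^{3/2}-|r|^{3/2}\bigr)^2 .
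\]
In the second we use $2(A+B_1)(A+B_2)\ge A^2-B_1^2-B_2^2$, the difference being $(A+B_1+B_2)^2$. The resulting error terms satisfy
\[
(\sigma\partial_hu)^2+\beta'(\sigma)^2\le C(1+\sigma^4+\sigma^2\theta^2)\le CwG^2+Cw^2Y
\]
by \eqref{eq:w} and \eqref{eq:G}. Hence \eqref{eq:identity} implies
\[
Y'+\frac DC\le C\int wG^2+C\|w\|_2^2\,Y .
\]
By H\"older's inequality and \eqref{eq:G}, for every $\eta>0$,
\[
\int wG^2\le\|w\|_2\|G\|_2\|G\|_\infty\le\eta(Y+D)+\frac C\eta\|w\|_2^2\,Y .
\]
Since $\|w\|_2\ge1$, a small $\eta$ gives the differential inequality. The bounds on the data give $Y(0)\le C$, so \eqref{eq:key} follows from \eqref{eq:w} and Gr\"onwall's lemma.
\end{proof}

\begin{cor}\label{cor:all}
The solution of \eqref{eq:disc} satisfies $1/C\le J,\theta\le C$, and \eqref{eq:hoff} holds with $\partial_h$ in place of $\partial_x$ and $C_1=C$.
\end{cor}

\begin{proof}
The bounds on $J$ and $1/\theta$ are already known. By \eqref{eq:G} and \eqref{eq:key}, the quantities $\|\theta\|_\infty$, $\|\sigma\|_3$ and $\|\partial_h\theta\|_2\le C\|q\|_2$ are bounded on $[0,T]$. Likewise $\partial_h\sigma$ and $\partial_hq$ are bounded in $L^2(Q)$, and $\int_0^T\|\sigma\|_\infty^3\le\int_0^T\|G\|_\infty^2\le C$. Since $|\partial_hu|\le C(1+|\sigma|)$, the bounds on $\partial_hu$ follow, and then $|u|\le C$ by \eqref{eq:tools}. Finally
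\[
|\partial_tu|+|\partial_t\theta|\le C\bigl(1+\sigma^2+|\partial_{-h}\sigma|+|\partial_{-h}q|\bigr),\qquad \int_Q\sigma^4\le\int_0^T\|\sigma\|_\infty\|\sigma\|_3^3\le C .\qedhere
\]
\end{proof}

\section{Homogenization}\label{sec:homog}

We now work in Eulerian variables, under the assumptions of Theorem \ref{thm:main}. We first rewrite the mesoscopic system and then pass to the limit. The last subsection is a complement on nonlinear functions of the density.

\subsection{A linear form of the mesoscopic system}

Set $\alpha_+^\eps=c^\eps$, $\alpha_-^\eps=1-c^\eps$ and $m_\pm^\eps=\alpha_\pm^\eps\rho^\eps$. The identities below also appear in \cite{BBGL26,GJ26}, where their limits are expressed through a Young measure. The point here is that they form a closed system.

\begin{prop}\label{prop:linear}
The functions $(\alpha_\pm^\eps,m_\pm^\eps,u^\eps,\theta^\eps,\sigma^\eps,q^\eps)$ form a weak solution of
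\begin{equation}\label{eq:linear}
\left\{\begin{aligned}
\partial_t\alpha_\pm+\partial_x(\alpha_\pm u)&=(\alpha_\pm\sigma+R_\pm m_\pm\theta)/\mu_\pm,\\
\partial_tm_\pm+\partial_x(m_\pm u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\\
\partial_t(k\theta)+\partial_x(k\theta u)&=\sigma\partial_xu+\partial_xq,\\
\partial_x\theta&=(\alpha_+/\kappa_++\alpha_-/\kappa_-)\,q,
\end{aligned}\right.
\end{equation}
where $\rho=m_++m_-$ and $k=\cv_+m_++\cv_-m_-$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:equiv}, $c^\eps$ is constant along trajectories, so it takes only the values $0$ and $1$. Hence $\alpha_\pm^\eps f(c^\eps)=\alpha_\pm^\eps f_\pm$ for each coefficient $f$. This gives the last equation. Multiplying the definition of $\sigma^\eps$ by $\alpha_\pm^\eps$, we also get
\begin{equation}\label{eq:strain}
\alpha_\pm^\eps\partial_xu^\eps=(\alpha_\pm^\eps\sigma^\eps+R_\pm m_\pm^\eps\theta^\eps)/\mu_\pm ,
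\end{equation}
which turns the transport equation for $\alpha_\pm^\eps$ into the first equation. The other three are contained in \eqref{eq:meso} and \eqref{eq:extra}.
\end{proof}

\subsection{Passage to the limit}

The following standard lemma (compare \cite[Lemma 5.1]{Lio98}; the same argument is used in \cite{GJ26}) handles every product of two weakly convergent sequences in this paper.

\begin{lemma}\label{lem:product}
Let $f_n\rightharpoonup f$ in $L^2(Q)$ with $(\partial_tf_n)$ bounded in $L^2(0,T;H^{-1}(\T))$, and let $g_n\rightharpoonup g$ in $L^2(0,T;H^1(\T))$. Then $\int_Qf_ng_n\varphi\to\int_Qfg\varphi$ for every Lipschitz function $\varphi$.
\end{lemma}

\begin{proof}
The embedding $L^2(\T)\subset H^{-1}(\T)$ is compact. By the Aubin--Lions theorem \cite{Sim87}, a bounded set of $L^2(Q)$ whose time derivatives are bounded in $L^2(0,T;H^{-1})$ is thus relatively compact in $L^2(0,T;H^{-1})$. So $f_n\to f$ strongly in that space, while $g_n\varphi\rightharpoonup g\varphi$ in its dual.
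\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bounds}, along a subsequence,
\begin{gather*}
(\alpha_\pm^\eps,m_\pm^\eps)\wstar(\alpha_\pm,m_\pm)\ \text{ in }L^\infty(Q),\qquad
(u^\eps,\theta^\eps)\rightharpoonup(u,\theta)\ \text{ in }H^1(Q),\\
(\sigma^\eps,q^\eps)\rightharpoonup(\sigma,q)\ \text{ in }L^2(0,T;H^1(\T)).
\end{gather*}
By Rellich's theorem, $u^\eps$ and $\theta^\eps$ converge strongly in $L^2(Q)$. They are uniformly bounded, so every polynomial in $(u^\eps,\theta^\eps)$ also converges in $L^2(Q)$. This settles all the terms of \eqref{eq:linear} except
\[
\alpha_\pm^\eps\sigma^\eps,\qquad \alpha_\pm^\eps q^\eps,\qquad (\partial_xu^\eps)\,\sigma^\eps .
\]
Lemma \ref{lem:product} applies to these, because $\partial_t\alpha_\pm^\eps=\alpha_\pm^\eps\partial_xu^\eps-\partial_x(\alpha_\pm^\eps u^\eps)$ and $\partial_x\partial_tu^\eps$ are bounded in $L^2(0,T;H^{-1})$. As for the initial data, $u_0^\eps$ and $\theta_0^\eps$ converge uniformly, and $m_\pm^\eps(0)=\alpha_\pm^\eps(0)\rho_{0,\pm}^\eps\wstar\alpha_{0,\pm}\rho_{0,\pm}$. Hence the limit solves \eqref{eq:linear} with the required data.

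It remains to recognize \eqref{eq:macro}. The relations $\alpha_\pm\ge0$, $\alpha_++\alpha_-=1$ and $\alpha_\pm/C_1\le m_\pm\le C_1\alpha_\pm$ are preserved by weak limits. We may therefore write $m_\pm=\alpha_\pm\rho_\pm$ with $1/C_1\le\rho_\pm\le C_1$. The value of $\rho_\pm$ where $\alpha_\pm=0$ plays no role in \eqref{eq:macro}. Then $k=\rho\cv_{\eff}$ and $q=\kappa_{\eff}\partial_x\theta$. With $d_\pm=(\sigma+p_\pm)/\mu_\pm$, the right-hand side of the equation for $\alpha_\pm$ is $\alpha_\pm d_\pm$. Adding the two equations gives
\[
\partial_xu=\alpha_+d_++\alpha_-d_-,\qquad\text{that is,}\qquad \sigma=\mu_{\eff}\partial_xu-p_{\eff}.
\]
This identity also yields
\begin{gather*}
\partial_t\alpha_++u\partial_x\alpha_+=\alpha_+(d_+-\partial_xu)=\alpha_+\alpha_-(d_+-d_-),\\
p_+-p_-=\mu_+d_+-\mu_-d_-=(\mu_+-\mu_-)\partial_xu+(\alpha_-\mu_++\alpha_+\mu_-)(d_+-d_-).
\end{gather*}
Eliminating $d_+-d_-$ gives the first equation of \eqref{eq:macro}.
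\end{proof}

\subsection{Characterization of the phase densities}

The proof in \cite{GJ26} also determines the Young measure of $(c^\eps,\rho^\eps)$. This is not part of Theorem \ref{thm:main}, but it can be recovered from one more linear equation.

\begin{prop}
The functions $\rho_\pm$ can be chosen bounded above and below, and continuous along the trajectories of $u$ with initial values $\rho_{0,\pm}$. Moreover $\alpha_\pm^\eps(\rho^\eps-\rho_\pm)\to0$ in $L^2(Q)$. In particular, for every continuous $\Psi$,
\[
\Psi(c^\eps,\rho^\eps)\wstar\alpha_+\Psi(1,\rho_+)+\alpha_-\Psi(0,\rho_-)\quad\text{in }L^\infty(Q).
\]
\end{prop}

\begin{proof}
Fix a sign and let $z^\eps=\alpha_\pm^\eps/\rho^\eps$. In the notation of Lemma \ref{lem:flow}, $J^\eps\tilde z^\eps=z^\eps(0)(J^\eps)^2$. That lemma and \eqref{eq:strain} give
\[
\partial_tz^\eps+\partial_x(z^\eps u^\eps)=2z^\eps\partial_xu^\eps=2(z^\eps\sigma^\eps+R_\pm\alpha_\pm^\eps\theta^\eps)/\mu_\pm .
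\]
As above, any weak-$\star$ limit point $z$ solves the limit equation, with datum $\alpha_{0,\pm}/\rho_{0,\pm}$. The bounds \eqref{eq:hoff} pass to the limit, so Lemma \ref{lem:flow} applies to the flow of $u$. It shows that $(M,A,Z)=J\,(\tilde m_\pm,\tilde\alpha_\pm,\tilde z)$ solves, for almost every $y$,
\[
\partial_tM=0,\qquad \mu_\pm\partial_tA=\tilde\sigma A+R_\pm\tilde\theta M,\qquad \mu_\pm\partial_tZ=2(\tilde\sigma Z+R_\pm\tilde\theta A).
\]
Let $v$ solve $\mu_\pm\partial_tv=\tilde\sigma v+R_\pm\tilde\theta$ with $v(0)=1/\rho_{0,\pm}$. Then $1/C\le v\le C$, because $\sigma\in L^1(0,T;L^\infty)$ and $0\le\theta\le C$. By uniqueness for linear differential equations, $(M,A,Z)=\alpha_{0,\pm}\rho_{0,\pm}(1,v,v^2)$. The choice $\tilde\rho_\pm=1/v$ thus gives $m_\pm=\alpha_\pm\rho_\pm$ and $z=\alpha_\pm/\rho_\pm$. Therefore
\[
\int_Q\alpha_\pm^\eps\frac{(\rho^\eps-\rho_\pm)^2}{\rho^\eps}=\int_Q\bigl(m_\pm^\eps-2\alpha_\pm^\eps\rho_\pm+z^\eps\rho_\pm^2\bigr)\longrightarrow0 .
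\]
The last claim follows from $\Psi(c^\eps,\rho^\eps)=\alpha_+^\eps\Psi(1,\rho^\eps)+\alpha_-^\eps\Psi(0,\rho^\eps)$.
\end{proof}

\appendix

\section{Notations and Lagrangian variables}\label{app:not}

For a bounded function $f$, the term $u\partial_xf$ means $\partial_x(fu)-f\partial_xu$. With the regularity \eqref{eq:hoff}, each evolution equation in \eqref{eq:meso}, \eqref{eq:macro} and \eqref{eq:linear} then has the form
\begin{equation}\label{eq:balance}
\partial_tf+\partial_x(fu)=g,\qquad f|_{t=0}=f_0,
\end{equation}
with $f\in L^\infty(Q)$ and $g\in L^1(Q)$. It holds \emph{weakly} if
\[
\int_Q\bigl(f(\partial_t\varphi+u\partial_x\varphi)+g\varphi\bigr)+\int f_0\,\varphi(0,\cdot)=0
\]
for all smooth $\varphi$ on $[0,T]\times\T$ that vanish at $t=T$. By mollification, one may equally use Lipschitz test functions.

\begin{lemma}\label{lem:flow}
Let $u\in L^\infty(Q)\cap L^1(0,T;W^{1,\infty}(\T))$ and let $X(t,y)=y+\int_0^tu(s,X(s,y))\,ds$ be its flow. Put $J=\partial_yX$ and $\tilde f(t,y)=f(t,X(t,y))$. Then \eqref{eq:balance} holds weakly if and only if
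\[
J\tilde f=f_0+\int_0^tJ\tilde g\qquad\text{a.e. in }Q .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Lipschitz theorem and Gr\"onwall's lemma, $(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz homeomorphism of $[0,T]\times\T$, and $J>0$. So $\varphi\mapsto\tilde\varphi$ is a bijection of the set of Lipschitz test functions, and $\partial_t\tilde\varphi$ is the transform of $\partial_t\varphi+u\partial_x\varphi$. Since $dx=J\,dy$, the weak formulation reads
\[
\int_Q\bigl(J\tilde f\,\partial_t\tilde\varphi+J\tilde g\,\tilde\varphi\bigr)+\int f_0\,\tilde\varphi(0,\cdot)=0 .
\]
This is the weak form of the stated identity.
\end{proof}

We call a solution of \eqref{eq:lag} on $[0,T]$ \emph{admissible} if, for some $C_1$, it satisfies $1/C_1\le J,\theta\le C_1$ and \eqref{eq:hoff} with $\partial_y$ in place of $\partial_x$.

\begin{prop}\label{prop:equiv}
For data satisfying \eqref{eq:data}, the map $(c,\rho,u,\theta)\mapsto(J,\tilde u,\tilde\theta)$ is a bijection from the solutions ``\`a la Hoff'' on $[0,T]$ onto the admissible solutions of \eqref{eq:lag}, and the bounds on either side control those on the other. Moreover $\tilde c=c_0$, $\tilde\rho=\rho_0/J$ and
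\begin{equation}\label{eq:extra}
\partial_t(c\rho)+\partial_x(c\rho u)=0,\qquad
\partial_t(\cv(c)\rho\theta)+\partial_x(\cv(c)\rho\theta u)=\sigma\partial_xu+\partial_xq .
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:flow} repeatedly, with the chain rule $J\,\widetilde{\partial_xf}=\partial_y\tilde f$. The case $f=1$, $g=\partial_xu$ gives $\partial_tJ=J\,\widetilde{\partial_xu}=\partial_y\tilde u$ and $J(0)=1$. The equation for $c$ says that $J\tilde c$ solves the same linear differential equation as $J$, with datum $c_0$. It is therefore equivalent to $\tilde c=c_0$. The other equations of \eqref{eq:meso} are equivalent to
\[
J\tilde\rho=\rho_0,\qquad \rho_0\partial_t\tilde u=\partial_y\tilde\sigma,\qquad \rho_0\partial_t\tilde E=\partial_y(\tilde\sigma\tilde u+\tilde q),
\]
with their initial conditions. Subtracting $\tilde u$ times the second from the third gives \eqref{eq:lag}. The lemma, read backwards, then gives \eqref{eq:extra}.

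Conversely, let $(J,\tilde u,\tilde\theta)$ be admissible and set $X=y+\int_0^t\tilde u$. Then $\partial_yX=J$, so $(t,y)\mapsto(t,X)$ is a bi-Lipschitz homeomorphism of $[0,T]\times\T$. Define $(c,\rho,u,\theta)$ by composing $(c_0,\rho_0/J,\tilde u,\tilde\theta)$ with its inverse. Then $u$ satisfies the assumptions of Lemma \ref{lem:flow} and has flow $X$, and the equivalences above give \eqref{eq:meso}. The bounds are transferred by $\partial_y\tilde f=J\,\widetilde{\partial_xf}$ and, for $f=u,\theta$, by $\partial_t\tilde f=\widetilde{\partial_tf}+\tilde u\,\widetilde{\partial_xf}$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{app:exist}

To prove Theorem \ref{thm:bounds}, it suffices by Proposition \ref{prop:equiv} to show that, for each $T$, \eqref{eq:lag} has exactly one admissible solution, and that it satisfies the bounds with $C_1=C$. The solutions obtained for different $T$ then agree and define a global one.

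\subsection{Existence}

Denote the solution of \eqref{eq:disc} by $(J^h,u^h,\theta^h,\sigma^h,q^h)$. By Corollary \ref{cor:all}, along a subsequence $h\to0$ it converges weakly in $L^2(Q)$ to some $(J,u,\theta,\sigma,q)$. The time derivatives and difference quotients appearing in \eqref{eq:disc} are bounded in $L^2(Q)$, so they converge weakly to the corresponding derivatives of the limit. The bounds of Corollary \ref{cor:all} define closed convex subsets of $L^2(Q)$ and are therefore preserved. The averaged coefficients and data converge strongly in $L^2(\T)$, so all the linear terms of \eqref{eq:disc} pass to the limit in the sense of distributions. So do the initial conditions, since $(J^h,u^h,\theta^h)$ converges weakly in $H^1(0,T;L^2(\T))$.

Three products remain: $J^h\sigma^h$, $J^hq^h$ and $(\partial_hu^h)\sigma^h$. For $g\in V_h$, let $\hat g$ be the continuous piecewise affine function equal to $g$ at the points $ih$. Then $\partial_y\hat g=\partial_hg$ and $\|\hat g-g\|_2\le h\|\partial_hg\|_2$. Hence $(\hat\sigma^h,\hat q^h)\rightharpoonup(\sigma,q)$ in $L^2(0,T;H^1)$, and replacing $(\sigma^h,q^h)$ by $(\hat\sigma^h,\hat q^h)$ changes the three products by $O(h)$ in $L^1(Q)$. Moreover $\partial_tJ^h$ and $\partial_h\partial_tu^h$ are bounded in $L^2(0,T;H^{-1})$. Lemma \ref{lem:product} shows that the products converge to $J\sigma$, $Jq$ and $\sigma\partial_yu$. The limit is thus an admissible solution with $C_1=C$.

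\subsection{Uniqueness}

We use a standard energy argument; see \cite{ZA98} for stability results in a wider class. Take two admissible solutions with the same data and write $\delta f=f_1-f_2$. Here $C$ may depend on both solutions. Set
\begin{gather*}
W=\frac12\int\bigl((\delta J)^2+\rho_0(\delta u)^2+a(\delta\theta)^2\bigr),\qquad N^2=\|\partial_y\delta u\|_2^2+\|\partial_y\delta\theta\|_2^2,\\
K=1+\|\sigma_1\|_\infty+\|\sigma_2\|_\infty+\|\partial_yu_2\|_\infty+\|q_2\|_\infty .
\end{gather*}
By \eqref{eq:hoff} and $H^1(\T)\subset L^\infty(\T)$, we have $K\in L^2(0,T)$, and $W$ is absolutely continuous. The equations give
\begin{gather*}
W'=\int\Bigl((\delta J-\delta\sigma+\sigma_1\delta\theta)\,\partial_y\delta u-\delta q\,\partial_y\delta\theta+\delta\sigma\,\delta\theta\,\partial_yu_2\Bigr),\\
J_1\delta\sigma=\mu\,\partial_y\delta u-b\,\delta\theta-\sigma_2\,\delta J,\qquad J_1\delta q=\kappa\,\partial_y\delta\theta-q_2\,\delta J .
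\end{gather*}
Inserting the second line into the first, we obtain
\[
W'\le-\frac{N^2}{C}+CK\sqrt W\,N+CK^2W\le CK^2W .
\]
Since $W(0)=0$, Gr\"onwall's lemma gives $W=0$. This completes the proof of Theorem \ref{thm:bounds}.\qed

\begin{thebibliography}{BBGL26}

\bibitem[AZ92]{AZ92} A.~A. Amosov and A.~A. Zlotnik. Solvability ``in the large'' of a system of equations of the one-dimensional motion of an inhomogeneous viscous heat-conducting gas. \emph{Math. Notes} 52:2 (1992), 753--763.

\bibitem[AZ97]{AZ97} A.~A. Amosov and A.~A. Zlotnik. A semidiscrete method for solving equations of the one-dimensional motion of a non-homogeneous viscous heat-conducting gas with nonsmooth data. \emph{Russian Math. (Iz. VUZ)} 41:4 (1997), 1--17.

\bibitem[AZ98]{AZ98} A.~A. Amosov and A.~A. Zlotnik. Quasi-averaging of the system of equations of one-dimensional motion of a viscous heat-conducting gas with rapidly oscillating data. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 38:7 (1998), 1204--1219.

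\bibitem[AZ99]{AZ99} A.~A. Amosov and A.~A. Zlotnik. A semidiscrete method for solving equations of the one-dimensional motion of a viscous heat-conducting gas with nonsmooth data. Regularity of solutions. \emph{Russian Math. (Iz. VUZ)} 43:5 (1999), 10--23.

\bibitem[AKM90]{AKM90} S.~N. Antontsev, A.~V. Kazhikhov and V.~N. Monakhov. \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}. North-Holland, 1990.

\bibitem[BBGL26]{BBGL26} D.~Bresch, C.~Burtea, P.~Gonin-{}-Joubert and F.~Lagouti\`ere. Justification of a two-phase averaged system for ideal gases without heat conduction. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43 (2026), 1003--1042.

\bibitem[BBL20]{BBL20} D.~Bresch, C.~Burtea and F.~Lagouti\`ere. Physical relaxation terms for compressible two-phase systems. arXiv:2012.06497, 2020.

\bibitem[BH15]{BH15} D.~Bresch and M.~Hillairet. Note on the derivation of multi-component flow systems. \emph{Proc. Amer. Math. Soc.} 143 (2015), 3429--3443.

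\bibitem[BH19]{BH19} D.~Bresch and M.~Hillairet. A compressible multifluid system with new physical relaxation terms. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 255--295.

\bibitem[BZ26]{BZ26} C.~Burtea and E.~Zatorska. The one-velocity Baer--Nunziato system as a weak limit of solutions to a compressible two-fluid system. arXiv:2611.32601, 2026.

\bibitem[GJ26]{GJ26} P.~Gonin-{}-Joubert. Global in time justification of a two-phase averaged system for heat-conducting ideal gases. arXiv:2604.14438, 2026.

\bibitem[Hil19]{Hil19} M.~Hillairet. On Baer--Nunziato multiphase flow models. \emph{ESAIM Proc. Surveys} 66 (2019), 61--83.

\bibitem[Hof92]{Hof92} D.~Hoff. Global well-posedness of the Cauchy problem for the Navier--Stokes equations of nonisentropic flow with discontinuous initial data. \emph{J. Differential Equations} 95 (1992), 33--74.

\bibitem[KS77]{KS77} A.~V. Kazhikhov and V.~V. Shelukhin. Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. \emph{Prikl. Mat. Mekh.} 41:2 (1977), 282--291.

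\bibitem[Li18]{Li18} J.~Li. Global well-posedness of the 1D compressible Navier--Stokes equations with constant heat conductivity and nonnegative density. arXiv:1801.09395, 2018.

\bibitem[Lio98]{Lio98} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem[Sim87]{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem[Zlo26]{Zlo26} A.~Zlotnik. On weak solutions to the 1d compressible Navier--Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization. arXiv:2602.03481, 2026.

\bibitem[ZA98]{ZA98} A.~A. Zlotnik and A.~A. Amosov. Stability of generalized solutions to equations of one-dimensional motion of viscous heat-conducting gases. \emph{Math. Notes} 63:6 (1998), 736--746.

\end{thebibliography}

\end{document}
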